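\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[Phonon Boltzmann equation for the pinned chain]{Phonon Boltzmann equation for the pinned anharmonic chain: Finite conductivity, Peierls's law and a jump at strong pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linearized phonon Boltzmann equation of an oscillator chain with a quartic on-site potential. For every coupling $0<\delta<1/2$, we prove that phonon number and energy are the only collisional invariants, as expected by Aoki, Lukkarinen and Spohn, that the collision operator has a spectral gap, and that Fourier's law holds with a finite conductivity. We then treat two limits in which the kernel of the operator jumps. As $\delta\to0$, infinitely many modes become slow. They contribute to the conductivity at leading order, so that its limit is strictly larger than the conductivity of the limiting operator. For quantum phonons at low temperature, crystal momentum becomes slow, and we prove Peierls's exponential law with the exact activation energy and the sharp power of the temperature.
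\end{abstract}
\maketitle

\section{Introduction}

Whether a Hamiltonian chain of oscillators obeys Fourier's law is an old question \cite{BLR}. The standard candidate is the pinned chain with energy
\[
\sum_{j}\Big(\frac12p_j^2+\frac12q_j^2-\delta q_jq_{j+1}+\frac{g}{4}q_j^4\Big),\qquad 0<\delta<\frac12.
\]
Its phonons have wave number $k\in\T=\R/2\pi\mathbb Z$, frequency $\omega$ and velocity $v$:
\[
\omega(k)=\sqrt{1-2\delta\cos k},\qquad v(k)=\omega'(k)=\frac{\delta\sin k}{\omega(k)}.
\]
For small $g$, kinetic theory \cite{ALS,L,P} describes their density $W(t,x,k)$, after a rescaling of space and time, by
\begin{equation}\label{PBE}
\partial_tW+v\,\partial_xW=\frac{9\pi}{4}\int_{\T^2}\delta_D(\Delta\omega)\prod_{j=1}^4\frac{W(k_j)}{\omega(k_j)}\;\Delta\Big(\frac1W\Big)\frac{dk_2dk_3}{(2\pi)^2}.
\end{equation}
Here $k_1=k$, $k_4=k_1+k_2-k_3$, $\delta_D$ is the Dirac mass, and
\[
\Delta f=f(k_1)+f(k_2)-f(k_3)-f(k_4).
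\]
The trivial solutions $\{k_1,k_2\}=\{k_3,k_4\}$ of $\Delta\omega=0$ are omitted from the integral. The remaining solutions form a surface, described in Lemma \ref{surface}, whose points we call \emph{collisions}.

We write $W=\omega^{-1}+\omega^{-2}f$ and keep the terms linear in $f$:
\begin{equation}\label{lin}
\partial_tf+v\,\partial_xf=-Lf.
\end{equation}
The operator $L$ is the self-adjoint operator on $H=L^2(\T,\omega^{-2}dk/2\pi)$ associated with the closed form
\[
D(f)=\frac{9\pi}{16}\int_{\T^3}\delta_D(\Delta\omega)\,|\Delta f|^2\prod_{j=1}^4\omega(k_j)^{-2}\,\frac{dk_1dk_2dk_3}{(2\pi)^3},
\]
taken on its maximal domain. The Green--Kubo conductivity is
\[
\kappa(\delta)=\sup_f\frac{|\langle\omega v,f\rangle_H|^2}{D(f)}.
\]
For quantum phonons at inverse temperature $\beta$, put $n=(e^{\beta\omega}-1)^{-1}$. Let $D_\beta$ be the form $D$ with each factor $\omega^{-2}$ replaced by $\omega^{-1}\sqrt{n(1+n)}$, and set
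\[
\kappa_\beta=\beta^2\sup_f\frac{1}{D_\beta(f)}\Big|\int_\T n(1+n)\,\omega v f\,\frac{dk}{2\pi}\Big|^2.
\]

Trial functions give lower bounds for these quantities. An upper bound, even a finite one, requires control of all exact and approximate solutions of $\Delta f=0$. In this paper we obtain such control for fixed $\delta$, as $\delta\to0$, and as $\beta\to\infty$.

Our approach to the two limits comes from Yun's work on the polyatomic ellipsoidal BGK model \cite{Y}. He splits the linearized operator into two parts with nested kernels, observes that the degeneracy of the dissipation jumps at the endpoint of a parameter, and uses a separate micro-macro decomposition for each kernel. The same dichotomy appears twice in the chain.

The first instance is strong pinning. On smooth functions, $\delta D$ converges as $\delta\to0$ to
\[
D_0(f)=\frac{9}{128\pi^2}\int_{\T^2}\frac{|f(k)+f(\pi-k)-f(k')-f(\pi-k')|^2}{|\sin k-\sin k'|}\,dkdk'.
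\]
The kernel jumps from
\[
N=\mathrm{span}\{1,\omega\}\qquad(\delta>0)
\]
to the infinite-dimensional space
\[
N_0=\{f:\ f(k)+f(\pi-k)\text{ is constant}\}\qquad(\delta=0).
\]
In \cite{Y} the two parts are built from commuting projections. Here they interact, and a component of size $1/\delta$ in $N_0$ can cancel part of the dissipation of a component of size one in $N_0^\perp$. As a result, the conductivity jumps too.

The second instance is low temperature. The collisions with total energy below
\[
E_*=\omega(0)+\omega(\pi)
\]
have the invariants $1$, $\omega$ and $k$. The third one is lost as soon as energies above $E_*$ are allowed. This is Peierls's distinction between normal and Umklapp collisions \cite{P}.

\subsection{Main results}
Let $P$ be the orthogonal projection of $H$ onto $N$, and $P_0$ that of $L^2(\T)$ onto $N_0$.

\begin{theorem}\label{T1}
Let $0<\delta<1/2$.
\begin{enumerate}
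\item A measurable function $\psi$ on $\T$ satisfies $\Delta\psi=0$ for almost every collision if and only if $\psi\in N$.
\item The operator $L$ has a spectral gap $\gamma(\delta)>0$:
\[
D(f)\geq\gamma(\delta)\|(I-P)f\|_H^2.
\]
In particular, $0<\kappa(\delta)<\infty$.
\item The operator $\mathcal D=PvL^{-1}vP$ is positive definite on $N$, and $\langle\mathcal D\omega,\omega\rangle_H=\kappa(\delta)$. Every solution of \eqref{lin} with data $f_0\in L^2(\R;H)$ satisfies
\[
\big\|f(t)-e^{t\mathcal D\partial_x^2}Pf_0\big\|_{L^2(\R;H)}\leq C_\delta(1+t)^{-1/2}\|f_0\|_{L^2(\R;H)}.
\]
\end{enumerate}
\end{theorem}

Part (3) is Fourier's law for the two conserved densities. Part (1) also shows that the only positive states of \eqref{PBE} without entropy production are $W=1/(A\omega+B)$.

For the next result, let
\[
\kappa_0=\sup_f\frac1{D_0(f)}\Big|\int_\T f\sin k\,\frac{dk}{2\pi}\Big|^2.
\]
This is the coefficient of $\delta^3$ that one finds by letting $\delta\to0$ in the operator before inverting it.

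\begin{theorem}\label{T2}
There are absolute constants $\delta_0,C>0$ with the following properties.
\begin{enumerate}
\item At $\delta=0$, we have $\|(I-P_0)f\|^2\leq CD_0(f)$. For $0<\delta\leq\delta_0$ and $\int f\,dk=\int f\cos k\,dk=0$, we have
\[
\|(I-P_0)f\|^2+\delta^2\|f\|^2\leq C\delta D(f).
\]
Moreover, $\delta/C\leq\gamma(\delta)\leq C\delta$ for $0<\delta\le\delta_0$.
\item The limit $\kappa_*=\lim_{\delta\to0}\delta^{-3}\kappa(\delta)$ exists, is finite, and is given by \eqref{kstar}. It satisfies
\[
\kappa_0<0.281,\qquad \kappa_*>0.291.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Peierls's law]\label{T3}
Let $0<\delta<1/2$. For all sufficiently large $\beta$,
\[
C_\delta^{-1}\beta^{-1/2}e^{\beta(\omega(\pi)-\omega(0))}\leq\kappa_\beta\leq C_\delta\,\beta^{-1/2}e^{\beta(\omega(\pi)-\omega(0))}.
\]
\end{theorem}

These theorems concern the kinetic description. We do not derive \eqref{PBE} from the chain, and we do not treat its nonlinear Cauchy problem.

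We now compare with earlier work. The closest papers are those of Aoki, Lukkarinen and Spohn \cite{ALS} and of Lefevere and Schenkel \cite{LeS}. They identified the non-trivial collisions and predicted a finite conductivity. In \cite{ALS} the prediction is supported by a variational lower bound and by simulations, and the classification of the invariants is left open; see also \cite{L,MLL}. The strong-pinning coefficient obtained in these works is about $0.2756$. It agrees with a Galerkin evaluation of $\kappa_0$, and Theorem \ref{T2} shows that the true limit is larger.

In dimension at least two, the invariants were classified by Spohn \cite{S}, and the diffusive approach to equilibrium was proved for a class of pinned crystals by Bricmont and Kupiainen \cite{BK}. In one dimension, the rigorous theory has centered on the unpinned FPU-$\beta$ chain, which has no gap and infinite conductivity. Lukkarinen and Spohn \cite{LS} classified its invariants and found the anomalous decay of the current correlation. Fractional diffusion was derived in \cite{MM}, and nonlinear stability was proved in \cite{GLM,MX}. A recent survey is \cite{GLM2}.

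The exponential growth of the conductivity at low temperature was predicted by Peierls in 1929 \cite{P}. The use of $k$ as a trial function, which gives our lower bound, is classical \cite{Z}. To our knowledge, no matching upper bound had been proved, and neither had Theorems \ref{T1} and \ref{T2}.

Several of our tools are borrowed. Smoothing an invariant by averaging over collisions, and then differentiating the collision relation, is the method of \cite{S,LS}; related expansions appear in \cite{ZS}. The functional in Section 6 is of the usual hypocoercive type \cite{DMS}.

We use the following conventions.
\begin{itemize}
\item $\|\cdot\|$ is the norm of $L^2(\T)$. Functions are real, except in Section 6.
\item $X\lesssim Y$ means $X\leq CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.
\item Constants are absolute in Section 4. Elsewhere they may depend on $\delta$, but never on $\beta$.
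\end{itemize}

Section 2 describes the collisions, and Section 3 proves coercivity for fixed $\delta$. Sections 4 and 5 treat strong pinning and low temperature. Section 6 completes the proof of Theorem \ref{T1}.

\section{The collision surface}
We parametrize the quadruples with $k_1+k_2=k_3+k_4$ by $(a,b,c)\in\T^3$:
\begin{equation}\label{abc}
k_1=c+s,\quad k_2=c-s,\quad k_3=c-t,\quad k_4=c+t,\qquad s=a+b,\quad t=a-b.
\end{equation}
This homomorphism is onto, so it preserves normalized Haar measure. The trivial solutions are those with $\sin a\sin b=0$. We write $\Sigma=\omega(k_1)+\omega(k_2)$ and $\Sigma'=\omega(k_3)+\omega(k_4)$.

\begin{lemma}\label{surface}
The collisions are given by $c=c(a,b)\in(0,\pi)$ with $(a,b)\in\T^2$, and
\begin{equation}\label{Q}
D(f)=\frac{9}{\pi^2\delta}\,Q(f),\qquad Q(f)=\frac1{256}\int_{\T^2}\frac{m(a,b)\,|\Delta f|^2}{|\sin a\sin b|}\,da\,db.
\end{equation}
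The functions $c$ and $m>0$ are analytic in $(a,b,\delta)$ for $|\delta|<1/2$, and are symmetric functions of $\cos s$ and $\cos t$. Moreover, $c(a+\pi,b)=\pi-c(a,b)$ and
\[
c=\frac\pi2-\delta\cos a\cos b+O(\delta^2),\qquad m=1+O(\delta).
\]
\end{lemma}
\begin{proof}
Put $\zeta=\cos c$, $X=\cos s$, $X'=\cos t$ and $\nu=\sqrt{1-4\delta^2}$. Then
\begin{equation}\label{Sigma}
\Sigma^2=2-4\delta\zeta X+2\sqrt{q(X)},
\end{equation}
where $q(X)=\omega(k_1)^2\omega(k_2)^2>0$ has the two expressions
\[
q(X)=(2\delta X-\zeta)^2+\nu^2(1-\zeta^2)=(2\delta\zeta-X)^2+\nu^2(1-X^2).
\]
The same formula holds for $\Sigma'$ and $X'$. Let $R=\sqrt{q(X)}+\sqrt{q(X')}$. Subtracting and using $X-X'=-2\sin a\sin b$, we find
\[
\Delta\omega=\frac{8\delta\sin a\sin b}{R(\Sigma+\Sigma')}\,G,\qquad G=(R+2)\zeta-2\delta(X+X').
\]
The second expression for $q$ gives $|\partial_\zeta\sqrt q|\leq2|\delta|$. Hence $\partial_\zeta G\geq R+2-4|\delta|>0$. Also $\pm G>0$ at $\zeta=\pm1$. Thus $G$ has a unique zero $\zeta\in(-1,1)$, which is simple and depends analytically on $(X,X',\delta)$. We set $c(a,b)=\arccos\zeta$.

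Since $G$ is odd in $(\zeta,X,X')$, we have $c(a+\pi,b)=\pi-c(a,b)$. The triples $(a,b,-c)$ and $(a+\pi,b,\pi-c)$ give the same quadruple, so the root $-c(a,b)$ yields the same collisions again. Integrating $\delta_D(\Delta\omega)$ in $c$ now gives \eqref{Q}, with
\[
m=\frac{R(\Sigma+\Sigma')}{2|\partial_cG|}\prod_j\omega(k_j)^{-2}.
\]
Finally, $R=2+O(\delta)$ and $X+X'=2\cos a\cos b$, which gives the expansions.
\end{proof}

From now on we identify collisions with points $(a,b)\in\T^2$. The set of collisions is invariant under exchanging the two pairs, exchanging the members of a pair, and $k\mapsto-k$. These symmetries map the four lines $\sin a\sin b=0$ to one another.

Each $k_j$ is a non-constant analytic function of $(a,b)$. So $\Delta f$ is defined almost everywhere for measurable $f$, and $Q$ is closed by Fatou's lemma. Smooth functions have $|\Delta f|\lesssim|\sin a\sin b|$, and therefore belong to its domain.

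On the line $a=0$ everything is explicit. Let $\tau=2\delta/(1+\nu)\in(0,1)$. For $X=X'=\cos b$, the value $\zeta=\tau\cos b$ gives $q=\nu^2$ and $G=0$. Since $E_*^2=2+2\nu$, we obtain
\begin{equation}\label{line}
c_0(b):=c(0,b)=\arccos(\tau\cos b),\qquad \Sigma(0,b)^2=E_*^2-4\delta\tau\cos^2b.
\end{equation}
The derivative $c_0'=\tau\sin b/\sin c_0$ satisfies $|c_0'|<1$, and it vanishes only where $\sin b=0$. Thus
\[
k_\pm(b)=c_0(b)\pm b
\]
are diffeomorphisms of $\T$, and $k_+(-b)=k_-(b)$. On this line, $k_1=k_3=k_+$ and $k_2=k_4=k_-$. The map $k_+$ takes $[-\pi/2,\pi/2]$ onto $[0,\pi]$.

We call a collision \emph{regular} if $dk_1\wedge dk_j\neq0$ there for $j=2,3,4$.

\begin{lemma}\label{regular}
For every $b$, the level curve of $k_1$ through $(0,b)$ is locally parametrized by $a$. Along it, at $a=0$,
\begin{equation}\label{fiber}
\frac{dk_2}{da}=\frac{-2c_0'}{1+c_0'},\qquad\frac{dk_3}{da}=-2,\qquad\frac{dk_4}{da}=\frac{2}{1+c_0'}.
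\end{equation}
Its points with $a\neq0$ sufficiently small are regular.
\end{lemma}
\begin{proof}
Since $c$ is even in $a$, we have $db/da=-1/(1+c_0')$ at $a=0$. Then \eqref{fiber} follows from $k_3=k_1-2a$, $k_4=k_1-2b$ and $k_2=k_1-2a-2b$.

By analyticity, it remains to show that $k_2$ is not constant on the curve. If it were, then $c$ and $\Sigma'=\Sigma$ would be constant while $t=a-b$ varies. This is impossible, because $\Sigma'^2$ is a strictly convex function of $\cos t$ by \eqref{Sigma}.
\end{proof}

\section{Coercivity of the linearized collision operator}
We state the two lemmas of this section in local form, because Section 5 applies them to normal collisions only.

\begin{lemma}\label{smooth}
Let $J$ be $\T$ or a closed arc. Let $\U\subset\T^2$ be an open set on which $k_2,k_3,k_4\in J$. Assume that every $k\in J$ is the value of $k_1$ at a regular point of $\U$, and put $\U_J=\U\cap\{k_1\in J\}$. Let $N_\U$ be the space of measurable functions $\psi$ on $J$ with $\Delta\psi=0$ almost everywhere in $\U_J$. Then $N_\U\subset C^\infty(J)$, and
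\[
\mathrm{dist}_{L^2(J)}(f,N_\U)\lesssim\|\Delta f\|_{L^2(\U_J)}\qquad\text{for }f\in L^2(J).
\]
\end{lemma}
\begin{proof}
Near a regular point, $(k_1,k_3)$ are coordinates on a rectangle $I\times I'\subset\U$ in which $|\partial k_j/\partial k_3|\asymp1$ for $j=2,3,4$. Finitely many of the intervals $I$ cover $J$.

Let $\psi\in N_\U$. Choose $M$ so large that $\{|\psi|>M\}$ has very small measure. Then, for every $k_1\in I$, there is a set of $k_3\in I'$ of positive measure on which $|\psi(k_j)|\leq M$ for $j=2,3,4$. Hence $|\psi|\leq3M$ almost everywhere on $I\cap J$, and $\psi$ is bounded.

Next take $\chi\in C_c^\infty(I')$ with $\int\chi=1$. For $f\in L^2(J)$ and $k_1\in I\cap J$,
\[
f(k_1)=\int\chi(k_3)\,\Delta f\,dk_3+\int\chi(k_3)\{f(k_3)+f(k_4)-f(k_2)\}\,dk_3.
\]
In the term containing $f(k_j)$ we use $k_j$ as the variable of integration. The last integral then becomes an integral operator with a smooth kernel. A partition of unity gives one such operator $K$ on $J$ with
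\begin{equation}\label{K}
\|f-Kf\|_{L^2(J)}\lesssim\|\Delta f\|_{L^2(\U_J)}.
\end{equation}
In particular, $\psi=K\psi$ is smooth.

If the distance estimate failed, there would be unit vectors $f_n\perp N_\U$ with $\Delta f_n\to0$. Since $K$ is compact, \eqref{K} gives a subsequence converging in $L^2(J)$ and almost everywhere. Its limit is a unit vector in $N_\U\cap N_\U^\perp$, a contradiction.
\end{proof}

\begin{lemma}\label{ode}
Let $0<b_0\leq\pi$, and let $\psi$ be smooth on the arc $k_+((-b_0,b_0))$. If $\Delta\psi=0$ near $\{0\}\times(-b_0,b_0)$, then $\psi=Ak+B\omega+C$ on this arc, for some constants $A,B,C$.
\end{lemma}
\begin{proof}
Write $c=c_0(b)+c_2(b)a^2+O(a^4)$ and $[h]=h(k_+(b))-h(k_-(b))$. Taylor's formula gives
\[
\Delta\psi=2a[\psi']+a^3\Big(\frac13[\psi''']+2c_2[\psi'']\Big)+O(a^4).
\]
The first coefficient vanishes, so $u(b):=\psi'(k_+(b))=\psi'(k_-(b))$ is even. Differentiating in $b$, we get
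\[
\psi''(k_\pm)=\frac{u'}{k_\pm'},\qquad\psi'''(k_\pm)=\frac{u''}{(k_\pm')^2}-\frac{k_\pm''\,u'}{(k_\pm')^3}.
\]
The vanishing of the cubic coefficient is therefore a linear equation
\begin{equation}\label{ODE}
\frac{c_0'}{(1-c_0'^2)^2}\,u''+h(b)\,u'=0,
\end{equation}
where $h$ is smooth and independent of $\psi$. The leading coefficient does not vanish on $(0,b_0)$, so the solutions there form a space of dimension two. The local invariants $k$ and $\omega$ give the independent solutions $1$ and $v\circ k_+$. Hence $u=A+Bv\circ k_+$ on $(0,b_0)$, and on $(-b_0,b_0)$ by evenness. Integration completes the proof.
\end{proof}

The dichotomy is visible in \eqref{ODE}, whose leading coefficient vanishes identically at $\delta=0$.

\begin{proposition}\label{gap}
Let $\varepsilon>0$. A measurable $\psi$ with $\Delta\psi=0$ almost everywhere in $\{|a|<\varepsilon\}$ belongs to $N$, and
\[
\|(I-P)f\|^2\leq C_{\delta,\varepsilon}\int_{|a|<\varepsilon}|\Delta f|^2\,da\,db.
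\]
\end{proposition}
\begin{proof}
By Lemma \ref{regular}, Lemma \ref{smooth} applies with $J=\T$ and $\U=\{|a|<\varepsilon\}$. If $\psi\in N_\U$, then Lemma \ref{ode} with $b_0=\pi$ gives $\psi'=A+Bv$ on $\T$. Integrating over $\T$ shows that $A=0$. Thus $N_\U=N$.
\end{proof}

Together with \eqref{Q}, this proves parts (1) and (2) of Theorem \ref{T1}. Indeed, $\omega v$ is odd and non-zero, while the elements of $N$ are even, so that $\kappa=\langle\omega v,L^{-1}\omega v\rangle_H\in(0,\infty)$.

\section{The dichotomy at strong pinning}
In this section we regard functions on $\T$ as functions of $y=k-\pi/2$. We write $f_e$ for the even part of $f$ in $y$. Then $(I-P_0)f$ is $f_e$ minus its mean. By Lemma \ref{surface}, $c=\pi/2+\delta\lambda$, where $\lambda(s,t,\delta)$ is smooth and
\[
\lambda(s,t,0)=-\tfrac12(\cos s+\cos t).
\]
In these variables,
\begin{gather*}
\Delta f=f(\delta\lambda+s)+f(\delta\lambda-s)-f(\delta\lambda+t)-f(\delta\lambda-t),\\
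Q(f)=\frac1{128}\int_{\T^2}\frac{m\,|\Delta f|^2}{|\cos s-\cos t|}\,ds\,dt.
\end{gather*}

\subsection{Micro-macro decomposition}
The first step is an estimate that is uniform in $\delta$. Its error term is the weak norm
\[
|f|_\delta=\|f_e\|_{H^{-1}}+\delta\|f\|_{H^{-1}}.
\]

\begin{lemma}\label{split}
For small $\delta$, every $f$ with $Q(f)<\infty$ can be written as $f=g+h$, with
\[
\delta\|g'\|+\|h\|+\|f_e\|+\delta\|f\|\lesssim\mathcal N:=Q(f)^{1/2}+|f|_\delta.
\]
\end{lemma}
\begin{proof}
On $\{\pi/4<t<3\pi/4\}$ we use the coordinates
\[
y=s+\delta\lambda,\qquad\rho=2\lambda+\cos y.
\]
At $\delta=0$ they reduce to $(s,-\cos t)$. For small $\delta$ they therefore cover $\T\times[-\frac12,\frac12]$, with an inverse that is smooth in $(y,\rho,\delta)$. We have $\delta\lambda-s=Y(y)+\delta\rho$, where $Y(y)=-y-\delta\cos y$.

For a fixed $\theta\in C_c^\infty(-\frac12,\frac12)$, integration in $\rho$ gives
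\begin{multline*}
f(y)\int\theta\,d\rho+\int\theta(\rho)f(Y(y)+\delta\rho)\,d\rho\\
=\int\theta\,\Delta f\,d\rho+\int\theta(\rho)\{f(\delta\lambda+t)+f(\delta\lambda-t)\}\,d\rho.
\end{multline*}
The first term on the right is $O(Q(f)^{1/2})$ in $L^2$. After the substitutions $z=\delta\lambda\pm t$, the second term equals $\int K_\delta(y,z)f(z)\,dz$. The kernel is smooth in $(y,z,\delta)$, and $K_0$ is even in $z$. This term is thus $O(|f|_\delta)$, and the whole left side is $O(\mathcal N)$ in $L^2$.

Fix $\theta_0$ with $\int\theta_0=1$, and put $\bar f(x)=\int\theta_0(\rho)f(x+\delta\rho)\,d\rho$. The choices $\theta=\theta_0$ and $\theta=\theta_0'$ give
\[
\|f+\bar f\circ Y\|\lesssim\mathcal N,\qquad\delta\|\bar f'\|\lesssim\mathcal N.
\]
We take $g=-\bar f\circ Y$ and $h=f-g$. Then
\[
2f_e(y)=h(y)+\int\theta_0(\rho)\{f(-y)-f(Y(y)+\delta\rho)\}\,d\rho.
\]
Inserting $f=g+h$ shows that $\|f_e\|\lesssim\|h\|+\delta\|g'\|$. The bound on $\delta\|f\|$ follows from the Poincar\'e inequality for $g$.
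\end{proof}

\subsection{The limiting form}
Let $\mathcal X$ be the space of pairs $(e,w)$ with $e\in L^2(\T)$ even and $w\in H^1(\T)$ odd. For such a pair, define
\begin{gather*}
F(s,t)=2\{e(s)-e(t)\}-(\cos s+\cos t)\{w'(s)-w'(t)\},\\
Q_*(e,w)=\frac1{128}\int_{\T^2}\frac{|F|^2}{|\cos s-\cos t|}\,ds\,dt.
\end{gather*}

\begin{lemma}\label{limit}
\begin{enumerate}
\item If $(e,w)\in\mathcal X$ is smooth, then $Q(e+w/\delta)\to Q_*(e,w)$ as $\delta\to0$.
\item Let $\delta_n\to0$, and let $Q(f_n)+|f_n|_{\delta_n}$ be bounded. Along a subsequence, $(f_n)_e\rightharpoonup e$ and $\delta_nf_n\to w$ in $L^2$, where $(e,w)\in\mathcal X$ and $Q_*(e,w)\leq\liminf Q(f_n)$.
\item Every pair with $Q_*<\infty$ can be approximated by smooth pairs, simultaneously in $L^2\times H^1$ and in $Q_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Taylor's formula gives $\Delta(e+w/\delta)\to F$ pointwise. As functions of $(a,b,c)$, both $\Delta e$ and $\Delta w$ vanish when $\sin a\sin b=0$, and $\Delta w$ also vanishes at $c=\pi/2$. Hence $|\Delta(e+w/\delta)|\lesssim|\sin a\sin b|$, and dominated convergence applies.

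(2) By Lemma \ref{split}, $(f_n)_e$ is bounded in $L^2$, $\delta_ng_n$ is bounded in $H^1$, and $\delta_nh_n\to0$. This gives the limits. The function $w$ is odd because $\delta_n(f_n)_e\to0$.

For a smooth test function $\Theta(s,t)$, changes of variables give
\[
\int\Theta\,\Delta f\,ds\,dt=\int M_\delta(y)f(y)\,dy,
\]
where $M_\delta$ is smooth in $(y,\delta)$ and $M_0$ is even. Therefore
\[
\int\Theta\,\Delta f_n\,ds\,dt\to\int\big(M_0\,e+\partial_\delta M_\delta|_{\delta=0}\,w\big)\,dy.
\]
For smooth pairs, the right side equals $\int\Theta F$, by the proof of (1). By continuity, the same is true on $\mathcal X$. Thus $\Delta f_n\to F$ as distributions. Since $m\to1$ uniformly, lower semicontinuity of the weighted $L^2$ norm gives the inequality.

(3) Put $u=w'$ and $\tilde e(y)=2e(y)-2u(y)\cos y$. Then
\[
F=\tilde e(s)-\tilde e(t)+(\cos s-\cos t)\{u(s)+u(t)\}.
\]
The contribution of the last term to $Q_*$ is controlled by $\|u\|^2$. So it suffices to approximate $\tilde e$ by elements of $C_c^\infty(0,\pi)$, extended evenly, in $L^2$ and in the form
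\[
\mathfrak E(\tilde e)=\int_{(0,\pi)^2}\frac{|\tilde e(s)-\tilde e(t)|^2}{|\cos s-\cos t|}\,ds\,dt.
\]
By truncation, we may assume that $\tilde e$ is bounded. Since $|\cos s-\cos t|\gtrsim|s-t|^2$ on $(0,\pi)^2$, the $H^{1/2}$ norm controls $\mathfrak E$. Logarithmic cutoffs give functions $0\leq\varphi_n\leq1$ that equal one near $0$ and $\pi$ and tend to zero both almost everywhere and in $H^{1/2}$. Then
\[
\mathfrak E(\varphi_n\tilde e)\leq2\|\tilde e\|_\infty^2\mathfrak E(\varphi_n)+2\iint\varphi_n(s)^2\frac{|\tilde e(s)-\tilde e(t)|^2}{|\cos s-\cos t|}\,ds\,dt\to0.
\]
We may thus assume that $\tilde e$ has compact support in $(0,\pi)$. For supports in a fixed compact set, the weight is comparable to the translation-invariant weight $|s-t|^{-1}$, and mollification finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
(1) At $\delta=0$ we have $\Delta f=2\{f_e(s)-f_e(t)\}$, and the estimate is immediate.

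Now let $\int f=\int f\sin y=0$, which is the constraint in the theorem. By Lemma \ref{split}, it suffices to prove that $|f|_\delta^2\lesssim Q(f)$ for small $\delta$. If this fails, there are $\delta_n\to0$ and $f_n$ satisfying the constraint, with $|f_n|_{\delta_n}=1$ and $Q(f_n)\to0$. Lemma \ref{limit}(2) gives a pair $(e,w)$ with
\[
F=0,\qquad\int e=\int w\sin y=0.
\]
This pair is non-zero, because the convergence is strong in $H^{-1}$.

Put $u=w'$, which has mean zero. Averaging $F=0$ over $t$ shows that $2e(s)-u(s)\cos s$ is constant. The equation then reduces to $u(t)\cos s=u(s)\cos t$. Hence $w$ is a multiple of $\sin y$, and the constraint gives $w=0$. It follows that $e$ is constant, so $e=0$. This contradiction proves the estimate.

Since $\int\omega\cos k\,dk\neq0$, every $f$ satisfies the constraint after an element of $N$ is added. Thus $\gamma(\delta)\gtrsim\delta$. Conversely, $\sin2k$ is orthogonal to $N$, and $Q(\sin2k)\lesssim\delta^2$ by Lemma \ref{limit}(1). Thus $\gamma(\delta)\lesssim\delta$.

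(2) By \eqref{Q},
\[
\kappa(\delta)=\frac{\pi^2}{36}\,\delta^3\sup_{Q(f)\leq1}\ell_\delta(f)^2,\qquad\ell_\delta(f)=\frac1\pi\int_\T\omega^{-2}f\sin k\,dk.
\]
The expansion $\omega^{-2}\sin k=\cos y-\delta\sin2y+O(\delta^2)$ gives
\[
\ell_\delta(f)=\ell_*(f_e,\delta f)+O(\delta^2\|f\|),\qquad\ell_*(e,w)=\frac1\pi\int_\T(e\cos y-w\sin2y)\,dy.
\]
We claim that $\delta^{-3}\kappa(\delta)$ converges to
\begin{equation}\label{kstar}
\kappa_*=\frac{\pi^2}{36}\sup\big\{\ell_*(e,w)^2:\ (e,w)\in\mathcal X,\ Q_*(e,w)\leq1\big\}.
\end{equation}
Both $\ell_\delta$ and $Q$ vanish on $N$, so we may impose the constraint of part (1). Then $\delta^{-3}\kappa(\delta)$ is bounded, and Lemma \ref{limit}(2), applied to near-maximizers, shows that its upper limit is at most $\kappa_*$. Parts (1) and (3) of the same lemma show that its lower limit is at least $\kappa_*$. This proves the claim.

To bound $\kappa_*$ from below, take $e=\cos y-\frac13\cos3y$ and $w=-\frac25\sin2y$. Then $\ell_*=7/5$. With $\xi=\cos a$ and $\eta=\cos b$, we have
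\[
F=-4\sin a\sin b\,\Big\{1+\frac{16}5\xi^2\eta^2-\frac13(4\xi^2-1)(4\eta^2-1)\Big\}.
\]
So $Q_*$ is the mean over $[-1,1]^2$ of the square of the expression in braces:
\[
Q_*=1+\frac{32}{45}+\frac{256}{625}-\frac2{27}+\frac{529}{2025}-\frac{1568}{3375}<1.8433.
\]
Hence $\kappa_*>\frac{\pi^2}{36}\cdot\frac{1.96}{1.8433}>0.291$.

The number $\kappa_0$ is the supremum \eqref{kstar} restricted to $w=0$. Write $e=\sum e_n\cos ny$ and $\Phi=\sum_{n\geq1}e_n\sin na\sin nb$. Then
\[
\ell_*(e,0)=e_1,\qquad Q_*(e,0)=\frac14\int_{(0,\pi)^2}\frac{\Phi^2}{\sin a\sin b}\,da\,db.
\]
Define
\[
\Gamma=\sum_{n\geq3,\ n\text{ odd}}\frac{16}{\pi^2n^2}\sin na\sin nb.
\]
On $(0,\pi)^2$, the integral of $(1-\Gamma)\sin na\sin nb$ equals $4$ for $n=1$ and vanishes for $n\geq2$. Thus $e_1=\frac14\int(1-\Gamma)\Phi$. Since $\int\Gamma\sin a\sin b=0$, the Cauchy--Schwarz inequality gives
\[
\frac{e_1^2}{Q_*(e,0)}\leq\frac14\int(1-\Gamma)^2\sin a\sin b\leq1+\frac14\int\Gamma^2=1+\frac{16}{\pi^2}\Big(\frac{\pi^4}{96}-1\Big)<1.024.
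\]
Hence $\kappa_0<1.024\,\pi^2/36<0.281$. \qed

\section{The dichotomy at low temperature}
In this section, wave numbers are represented in $[-\pi,\pi]$ unless stated otherwise. A collision is \emph{normal} if $k_1+k_2=k_3+k_4$ holds in $\R$, and \emph{Umklapp} otherwise. For $\beta\geq1$, Lemma \ref{surface} gives
\begin{equation}\label{Db}
D_\beta(f)\asymp\int_{\T^2}e^{-\beta\Sigma}\frac{|\Delta f|^2}{|\sin a\sin b|}\,da\,db.
\end{equation}
The current $j_\beta=n(1+n)\omega v$ is odd. For large $\beta$ it satisfies
\begin{equation}\label{j}
|j_\beta|\lesssim e^{-\beta\omega},\qquad\int_{-\pi}^\pi j_\beta\,k\,dk\asymp\beta^{-3/2}e^{-\beta\omega(0)}.
\end{equation}

\subsection{Normal and Umklapp collisions}
The Umklapp collisions of lowest energy lie near $(a,b)=(0,\pi/2)$, where $k_1=k_3=\pi$ and $k_2=k_4=0$. Near this point we represent $k_1$ and $k_3$ by real numbers close to $\pi$, and write $k_1=\pi+z+a$ and $k_3=\pi+z-a$. Then $(a,z)$ are local coordinates.

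\begin{lemma}\label{saddle}
With $\mu=\frac\delta2\big(\omega(0)^{-1}-\omega(\pi)^{-1}\big)>0$, we have
\[
\Sigma=E_*+\mu\Big(a^2-\frac{\omega(0)}{\omega(\pi)}z^2\Big)+O(|a|^3+|z|^3).
\]
\end{lemma}
\begin{proof}
Since $\Sigma=\frac12\sum_j\omega(k_j)$,
\[
\Sigma=\omega(c+b)+\omega(c-b)+\frac{a^2}2\{\omega''(c+b)+\omega''(c-b)\}+O(a^4).
\]
We have $\omega''(\pi)+\omega''(0)=2\mu$. Replacing $c$ by $c_0(b)=c+O(a^2)$ produces only a cubic error, because $v(0)=v(\pi)=0$. By \eqref{line},
\[
\Sigma(0,b)=E_*-\frac{2\delta\tau}{E_*}\cos^2b+O(\cos^4b),
\]
and $z=(1+\tau)(b-\pi/2)$ to first order. Finally, $\tau=(\omega(\pi)-\omega(0))/E_*$, so that $2\delta\tau/(E_*(1+\tau)^2)=\mu\,\omega(0)/\omega(\pi)$.
\end{proof}

The next lemma is the coercivity estimate for the larger kernel $\mathrm{span}\{1,\omega,k\}$.

\begin{lemma}\label{normal}
Let $\eta>0$ be small and $J=[-\pi+\eta,\pi-\eta]$. There is $\eta'>0$ such that, for every $f\in L^2(\T)$,
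\[
\inf_{A,B,C}\|f-Ak-B\omega-C\|_{L^2(J)}^2\lesssim\int_{\Sigma<E_*-\eta'}|\Delta f|^2\,da\,db.
\]
\end{lemma}
\begin{proof}
Consider the curve $k_1=0$ through $(0,-\pi/2)$, where $c_0'=-\tau$. By Lemma \ref{regular}, its points with small $a<0$ are regular normal collisions with $k_2,k_3,k_4\in(0,\pi)$. They have $\Sigma=\omega(0)+\omega(k_2)<E_*$. Fix a small neighborhood $\U_0$ of one such point. We may assume that $k_1(\U_0)=(-\eta_1,\eta_1)$, that all points of $\U_0$ are regular and normal, that $\sup_{\U_0}\Sigma<E_*$, and that $k_2,k_3,k_4$ stay in a compact subset of $(0,\pi)$ on $\U_0$.

Define $b_0<\pi/2$ by $k_+(b_0)=\pi-\eta$, and let $I=k_+((-b_0,b_0))$. For small $\eta$, the interval $I$ contains $\eta_1$ and the compact subset above. Put
\[
\U_1=\{|a|<\varepsilon,\ |b|<b_0+\varepsilon,\ k_2,k_3,k_4\in\operatorname{int}J\}.
\]
By \eqref{line}, $\sup_{\U_1}\Sigma<E_*$ if $\varepsilon$ is small, and the collisions in $\U_1$ are then normal. If $k_+(b)\in[\eta_1,\pi-\eta]$, then $k_-(b)\in\operatorname{int}J$. So Lemma \ref{regular}, with small $a>0$, shows that $k_+(b)$ is the value of $k_1$ at a regular point of $\U_1$.

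Let $\U$ be the union of $\U_0$, $\U_1$ and their images under $k\mapsto-k$. Then Lemma \ref{smooth} applies, and $\sup_\U\Sigma<E_*$.

It remains to identify $N_\U$. If $\psi\in N_\U$, then $\psi=Ak+B\omega+C$ on $I$ by Lemma \ref{ode}. The collisions in $\U_0$ extend this formula to $(-\eta_1,\eta_1)$. In the same way, $\psi$ has this form on $(-I)\cup(-\eta_1,\eta_1)$. The two sets of constants agree, because $1,k,\omega$ are independent on $(-\eta_1,\eta_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
\emph{Lower bound.} Take $f(k)=k$ on $(-\pi,\pi)$. Then $|\Delta f|$ equals $2\pi$ on Umklapp collisions and vanishes on normal ones. In an Umklapp collision, one of the two pairs $(k,k')$ has $|k|+|k'|\geq\pi$. Therefore
\[
\Sigma^2\geq\{\omega(k)+\omega(\pi-|k|)\}^2=2+2\sqrt{1-4\delta^2\cos^2k}\geq E_*^2.
\]
If $\Sigma=E_*$, this pair is $\{0,\pi\}$. The other pair then has total momentum $\pi$ and energy $E_*$, so it is also $\{0,\pi\}$.

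Up to the symmetries, $(0,\pi/2)$ is thus the only point of the closure of the Umklapp set where $\Sigma=E_*$. It is also the only point where this closure meets the lines $\sin a\sin b=0$, since collisions near $(0,b)$ are normal when $k_\pm(b)\neq\pi$. Outside neighborhoods of these finitely many points, the contribution to \eqref{Db} is $O(e^{-\beta E})$ for some $E>E_*$.

Near $(0,\pi/2)$, the Umklapp set is $\{|z|<|a|\}$. On it, $\Sigma-E_*\gtrsim a^2$ by Lemma \ref{saddle}. Hence, for some $\mu'>0$,
\[
D_\beta(f)\lesssim e^{-\beta E_*}\int_\R e^{-\mu'\beta a^2}da\lesssim\beta^{-1/2}e^{-\beta E_*}.
\]
With \eqref{j}, we obtain $\kappa_\beta\gtrsim\beta^{-1/2}e^{\beta(E_*-2\omega(0))}$, as required.

\emph{Upper bound.} Let $h=\beta^{-1/2}$, and normalize $f$ by $D_\beta(f)=he^{-\beta E_*}$. We must show that
\begin{equation}\label{goal}
\Big|\int j_\beta f\,dk\Big|\lesssim\beta^{-3/2}e^{-\beta\omega(0)}.
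\end{equation}
Fix a small $\eta$. Subtracting an element of $N$ changes neither $D_\beta(f)$ nor the integral. By Lemma \ref{normal} and \eqref{Db}, we may therefore write
\begin{equation}\label{r}
f=Ak+r\quad\text{on }J,\qquad\|r\|_{L^2(J)}^2\lesssim e^{-\beta\eta'}.
\end{equation}

We claim that $|A|\lesssim1$. For real $k$ near $\pi$, put $\phi(k)=f(k)-Ak$, with $f$ extended periodically. Consider the collisions near $(0,\pi/2)$ with
\[
k_1=\pi+p,\qquad k_3=\pi+p+q,\qquad|p|\leq2\eta,\quad|q|\leq h.
\]
Their $k_2$ and $k_4$ lie in $J$, near zero, and
\[
\Delta f=\phi(k_1)-\phi(k_3)+r(k_2)-r(k_4).
\]
On this set $|\sin a|\leq h$, and Lemma \ref{saddle} gives $e^{-\beta(\Sigma-E_*)}\gtrsim1+p^2/h^2$. Also $|\partial_pk_2|\asymp|\partial_pk_4|\asymp1$. Hence \eqref{Db} and \eqref{r} imply
\[
h^{-2}\int_{|p|\leq2\eta}\int_{|q|\leq h}\Big(1+\frac{p^2}{h^2}\Big)|\phi(\pi+p+q)-\phi(\pi+p)|^2\,dq\,dp\lesssim1+\beta^2e^{-\beta\eta'}\lesssim1.
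\]
Let $\phi_h$ be the convolution of $\phi$ with a standard mollifier supported in $(-h,h)$. Then
\[
|\phi_h'(k)|^2\lesssim h^{-3}\int_{|q|\leq h}|\phi(k+q)-\phi(k)|^2\,dq.
\]
By the Cauchy--Schwarz inequality,
\[
|\phi_h(\pi+2\eta)-\phi_h(\pi-2\eta)|^2\leq\pi h\int_{|p|\leq2\eta}\Big(1+\frac{p^2}{h^2}\Big)|\phi_h'(\pi+p)|^2\,dp\lesssim1.
\]
On the other hand, \eqref{r} shows that $\phi_h(\pi-2\eta)$ and $\phi_h(\pi+2\eta)+2\pi A$ are exponentially small. This proves the claim.

By \eqref{j} and \eqref{r}, the integral over $J$ now satisfies \eqref{goal}. For the remaining part, note that $\Sigma\leq E_*+C\varepsilon$ on $\{|a|<\varepsilon\}$, by \eqref{line}. Proposition \ref{gap} and \eqref{Db} then give $\|(I-P)f\|\leq C_\varepsilon e^{C\varepsilon\beta}$. Since $j_\beta Pf$ is odd,
\[
\Big|\int_{\T\setminus J}j_\beta f\,dk\Big|\leq C_\varepsilon e^{-\beta\omega(\pi-\eta)+C\varepsilon\beta}.
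\]
Choosing $\varepsilon$ so that $C\varepsilon<\omega(\pi-\eta)-\omega(0)$ proves \eqref{goal}. \qed

\section{Micro-macro system and proof of Theorem \ref{T1}}
Only part (3) remains. In this section, norms and inner products are those of $H$. By parity, $vN\subset N^\perp$. Multiplication by $v$ is injective on $N$, so $\mathcal D$ is positive definite. The identity $\langle\mathcal D\omega,\omega\rangle=\kappa$ follows from Section 3.

After a Fourier transform in $x$, equation \eqref{lin} becomes $\partial_tf=-(L+i\xi v)f$. By density, we may take data in the domain of $L$. With $f^\perp=(I-P)f$, the micro-macro system is
\begin{equation}\label{mm}
\partial_tPf=-i\xi Pvf^\perp,\qquad\partial_tf^\perp=-Lf^\perp-i\xi(I-P)vf.
\end{equation}
Put $\mathcal I=\operatorname{Re}\langle ivPf,f\rangle$. The space $vN$ is finite-dimensional and lies in the domain of $D$. Together with the spectral gap, this gives
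\[
\Big|\frac{d\mathcal I}{dt}+\xi\|vPf\|^2\Big|\lesssim|\xi|D(f)+(1+|\xi|)\|Pf\|D(f)^{1/2}.
\]
Since $\frac d{dt}\|f\|^2=-2D(f)$ and $\|vPf\|\gtrsim\|Pf\|$, Young's inequality shows that, for a small fixed $\varepsilon>0$,
\[
\frac d{dt}\Big(\|f\|^2+\frac{\varepsilon\xi}{1+\xi^2}\mathcal I\Big)\leq-\frac{\xi^2}{C(1+\xi^2)}\|f\|^2.
\]
The functional on the left is equivalent to $\|f\|^2$. Thus, for some $0<\alpha\leq\gamma/2$,
\begin{equation}\label{decay}
\|f(t)\|\lesssim e^{-\alpha\min(\xi^2,1)t}\|f_0\|.
\end{equation}
For $|\xi|\geq1$, both $f(t)$ and $e^{-t\xi^2\mathcal D}Pf_0$ therefore decay exponentially, uniformly in $\xi$.

Now let $|\xi|\leq1$. Duhamel's formula in \eqref{mm}, together with \eqref{decay}, gives
\[
\|f^\perp(t)\|\lesssim\big(e^{-\gamma t}+|\xi|e^{-\alpha\xi^2t}\big)\|f_0\|.
\]
The bounded operator $Z=PvL^{-1}(I-P)$ satisfies $ZLf=Pvf$ and $ZvP=\mathcal D$. Hence the corrected density $\rho=Pf-i\xi Zf$ solves
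\[
\partial_t\rho=-\xi^2Zvf=-\xi^2\mathcal D\rho+O\big(\xi^2\|f^\perp\|+|\xi|^3\|f\|\big).
\]
Decrease $\alpha$ so that $\mathcal D\geq\alpha$ on $N$. A second application of Duhamel's formula yields
\[
\|f(t)-e^{-t\xi^2\mathcal D}Pf_0\|\lesssim\big(e^{-\gamma t}+|\xi|(1+\xi^2t)e^{-\alpha\xi^2t}\big)\|f_0\|\lesssim(1+t)^{-1/2}\|f_0\|.
\]
Plancherel's theorem completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{ALS} Aoki, K., Lukkarinen, J., Spohn, H.: Energy transport in weakly anharmonic chains. J. Stat. Phys. {\bf 124} (2006), 1105--1129.
\bibitem{BLR} Bonetto, F., Lebowitz, J. L., Rey-Bellet, L.: Fourier's law: a challenge to theorists. Mathematical Physics 2000, Imperial College Press, 2000, 128--150.
\bibitem{BK} Bricmont, J., Kupiainen, A.: Approach to equilibrium for the phonon Boltzmann equation. Comm. Math. Phys. {\bf 281} (2008), 179--202.
\bibitem{DMS} Dolbeault, J., Mouhot, C., Schmeiser, C.: Hypocoercivity for linear kinetic equations conserving mass. Trans. Amer. Math. Soc. {\bf 367} (2015), 3807--3828.
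\bibitem{GLM} Germain, P., La, J., Menegaki, A.: Stability of Rayleigh--Jeans equilibria in the kinetic FPU equation. Preprint, 2024.
\bibitem{GLM2} Germain, P., La, J., Menegaki, A.: A review on the kinetic theory of oscillator chains. arXiv:2606.01358.
\bibitem{LeS} Lefevere, R., Schenkel, A.: Normal heat conductivity in a strongly pinned chain of anharmonic oscillators. J. Stat. Mech. (2006), L02001.
\bibitem{L} Lukkarinen, J.: Kinetic theory of phonons in weakly anharmonic particle chains. Thermal Transport in Low Dimensions, Lecture Notes in Physics {\bf 921}, Springer, 2016, 159--214.
\bibitem{LS} Lukkarinen, J., Spohn, H.: Anomalous energy transport in the FPU-$\beta$ chain. Comm. Pure Appl. Math. {\bf 61} (2008), 1753--1786.
\bibitem{MM} Mellet, A., Merino-Aceituno, S.: Anomalous energy transport in FPU-$\beta$ chain. J. Stat. Phys. {\bf 160} (2015), 583--621.
\bibitem{MLL} Mendl, C. B., Lu, J., Lukkarinen, J.: Thermalization of oscillator chains with onsite anharmonicity and comparison with kinetic theory. Phys. Rev. E {\bf 94} (2016), 062104.
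\bibitem{MX} Menegaki, A., Xiang, H.: The inhomogeneous kinetic FPUT equation near Rayleigh--Jeans equilibria. arXiv:2610.34636.
\bibitem{P} Peierls, R.: Zur kinetischen Theorie der W\"armeleitung in Kristallen. Ann. Phys. {\bf 395} (1929), 1055--1101.
\bibitem{S} Spohn, H.: Collisional invariants for the phonon Boltzmann equation. J. Stat. Phys. {\bf 124} (2006), 1131--1135.
\bibitem{Y} Yun, S.-B.: Ellipsoidal BGK model for polyatomic molecules near Maxwellians: A dichotomy in the dissipation estimate. arXiv:1709.09580.
\bibitem{ZS} Zakharov, V. E., Schulman, E. I.: On additional motion invariants of classical Hamiltonian wave systems. Physica D {\bf 29} (1988), 283--320.
\bibitem{Z} Ziman, J. M.: Electrons and Phonons. Clarendon Press, Oxford, 1960.
\end{thebibliography}

\end{document}
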